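\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\TT{{\mathbb T}}
\def\cE{{\mathcal E}} \def\cP{{\mathcal P}} \def\cY{{\mathcal Y}}
\def\cS{{\mathcal S}}
\def\Ga{\Gamma} \def\De{\Delta} \def\La{\Lambda}

\title[Surgeries along dense periodic orbits]{Anosov flows and surgeries along dense periodic orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Iakovoglou proved that an Anosov flow obtained by surgeries from a suspension becomes twisted $\RR$-covered after any non-trivial surgery along any sufficiently dense periodic orbit. We give a short proof, based on one induction over a sequence of local product boxes. The suspension plays no role in it. Thus, for every transitive Anosov flow on a closed oriented $3$-manifold:
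\begin{itemize}
\item surgeries of a same sign along a sufficiently dense finite set of periodic orbits produce a twisted $\RR$-covered flow (Theorem~\ref{t.general});
\item surgeries of opposite signs along two well chosen periodic orbits produce a non-$\RR$-covered flow (Theorem~\ref{t.non}).
\end{itemize}
Both conclusions are unaffected by arbitrary surgeries along a finite set of orbits fixed in advance.
\end{abstract}

\maketitle

{\footnotesize\textbf{AMS codes: 37D20, 57K30, 57R30}}

\section{Introduction}

\subsection{General setting}
All our Anosov flows live on closed oriented $3$-manifolds. Goodman \cite{Go} and Fried \cite{Fr} introduced surgeries along periodic orbits which turn one such flow into another. For transitive flows, Shannon \cite{Sh} proved that the two constructions agree up to orbital equivalence; in particular Fried's topological flow is equivalent to a smooth Anosov flow. A surgery is determined by the orbit and by an integer, its \emph{characteristic number}.

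For a hyperbolic matrix $A\in SL(2,\ZZ)$, with trace of either sign, let $X_A$ be the suspension flow and ${\cS}urg(A)$ the set of Anosov flows that finitely many surgeries produce from $X_A$. These flows are transitive. Whether they include all transitive Anosov flows with orientable foliations is an open problem going back to Fried; see \cite{BST} for its present state.

\subsection{$\RR$-covered flows}\label{ss.R}
By the work of Barbot \cite{Ba} and Fenley \cite{Fe}, the orbits of an Anosov flow $X$, lifted to the universal cover, form a plane $\cP_X$. The weak stable and unstable foliations induce on it two transverse foliations $F^s,F^u$. The flow is \emph{$\RR$-covered} when the leaf space of $F^s$ is Hausdorff. The same authors proved that $\cP_X$ is then isomorphic, as an oriented bi-foliated plane, to one of the following sets, foliated by horizontal and vertical lines:
\begin{itemize}
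\item $\RR^2$ (the \emph{trivial} case);
\item $\{|x-y|<1\}$ (the \emph{positively twisted} case);
\item $\{|x+y|<1\}$ (the \emph{negatively twisted} case).
\end{itemize}
Fenley \cite{Fe} showed that surgeries of a single sign on $X_A$ give a twisted flow. Bonatti and Iakovoglou \cite{BI} studied what happens when both signs occur.

\subsection{Statement of the results}
Our purpose is to give a simpler proof of their main theorem.\footnote{The numbering of the statements of \cite{BI} is that of its July 2020 arXiv version.}

\begin{theo}[{\cite[Theorem 4]{BI}}]\label{t.main}
For each $X\in{\cS}urg(A)$ one can find $\varepsilon>0$ with the following property. A non-trivial surgery on $X$ along an $\varepsilon$-dense periodic orbit always yields a twisted $\RR$-covered flow, and the twist has the sign of the surgery.
\end{theo}

We prove directly a stronger statement.

\begin{theo}\label{t.general}
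Let $X$ be a transitive Anosov flow and $\cE$ a finite union of periodic orbits. There is $\varepsilon>0$ with the following property. Let $\cY$ be an $\varepsilon$-dense finite union of periodic orbits, and let $Y$ be obtained from $X$ by surgeries along $\cE\cup\cY$. If the characteristic numbers on $\cY$ are all positive (resp.\ all negative), then $Y$ is $\RR$-covered and positively (resp.\ negatively) twisted.
\end{theo}

Theorem~\ref{t.main} is the case where $\cE$ is empty and $\cY$ is one orbit. Notice that $\varepsilon$ does not depend on the surgeries along $\cE$. Taking $X=X_A$, we therefore also recover the uniform version \cite[Theorem 7]{BI}, since the suspension of an $\varepsilon$-dense invariant subset of $\TT^2$ is $C\varepsilon$-dense for a constant $C$.

For arbitrary transitive $X$, Theorem~\ref{t.general} answers \cite[Question 1.2]{BI}. We know of no earlier answer. The closest results are those of Asaoka \cite{As} and Asaoka, Bonatti and Marty \cite{ABM}, who make any transitive flow $\RR$-covered by suitable surgeries along the boundary of a Birkhoff section.

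The companion results \cite[Theorems 5 and 6]{BI} follow from the same induction, so we include them, in the following form.

\begin{theo}\label{t.non}
Let $X$ be a transitive Anosov flow and $\cE$ a finite union of periodic orbits. There are two periodic orbits $\gamma_+,\gamma_-$ outside $\cE$ such that non-trivial surgeries of opposite signs along $\gamma_+$ and $\gamma_-$, together with any surgeries along $\cE$, never yield an $\RR$-covered flow.
\end{theo}

\subsection{The method and its relation to earlier work}
A rectangle of $\cP_Y$ can be drawn in $\cP_X$ as a stack of rectangles, whose width drops each time one passes above an orbit carrying a positive surgery. Follow the orbit of its lower left corner backwards, and look at the stack through a small box at regular time intervals. From one box to the next, the apparent width is multiplied by at most a constant $K$. But each box contains, near its left side, a point of $\cY$ of large period, and this point cuts the width down to $1/K$ times the width of the box. So the stack never leaves the boxes. All three theorems come from this fact.

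The framework is that of \cite{BI}, which builds on \cite{Fe}. We take from it the complete quadrants, the $\cE$-rectangles, the common cover and the rule for the jumps of the holonomy, as well as the idea that a large period can replace a large characteristic number. We reprove what we need of this material, and use no statement of \cite{BI}.

The simplification is Proposition~\ref{p.main}. The proof in \cite[Section 6]{BI} shows that there are finitely many primitive $\cE$-rectangles up to symmetry, follows the holonomy through them for large characteristic numbers, compares a dense set with a strong surgery on an auxiliary orbit, and finally excludes the trivial case by Fenley's surgery theorem. None of these four steps is needed here. Nor do we use Birkhoff sections or the structure theory of non-separated leaves.

\subsection{Structure of the paper}
Section~\ref{s.prelim} fixes the notation and gives a criterion for being positively twisted. Section~\ref{s.transfer} describes how a rectangle of $\cP_Y$ is seen in $\cP_X$. Section~\ref{s.main} contains the induction and the proof of Theorems~\ref{t.main} and~\ref{t.general}. Section~\ref{s.non}, which they do not depend on, proves Theorem~\ref{t.non}.

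\section{Bi-foliated planes and surgeries}\label{s.prelim}

\subsection{Rectangles, quadrants and return maps}
We use the following standard facts (see \cite{Ba,Fe,BM}). The projection $\tilde M\to\cP_X$ is a line bundle. The leaves of $F^s$ and $F^u$ are properly embedded lines, and a stable leaf meets an unstable leaf at most once. A leaf contains at most one \emph{periodic point}, that is, one point lying over a periodic orbit. A finite union $\cE$ of periodic orbits lifts to a closed discrete set $\tilde\cE\subset\cP_X$. For general hyperbolic dynamics we refer to \cite{FH}.

We orient $F^s$ from left to right and $F^u$ upwards, in such a way that (stable, unstable, flow) is a direct frame. The half-leaves at $p$ are denoted by $F^s_\pm(p)$ and $F^u_\pm(p)$. A \emph{rectangle} is an embedded copy of $[0,1]^2$ whose horizontal and vertical segments are stable and unstable segments, with these orientations. It is a \emph{positive $\cE$-rectangle} if its lower left and upper right corners lie over $\cE$, and a \emph{negative} one if the other two corners do.

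The quadrant $C_{+,+}(p)$ is \emph{complete} if $F^u(s)$ meets $F^s(u)$ for all $s\in F^s_+(p)$ and $u\in F^u_+(p)$. Completeness of the other three quadrants is defined by changing the signs.

For a periodic point $q$, let $\tau(q)$ be the period of its orbit, doubled if the eigenvalues are negative. Let $g_q$ be the deck transformation such that $g_q(X^{\tau(q)}(m))=m$ for the points $m\in\tilde M$ of the orbit $q$. It acts on $\cP_X$, preserving the four half-leaves at $q$. If $F^s(q)$ is identified with the strong stable leaf of $m$, then $g_q$ acts on it as $g_q\circ X^{\tau(q)}$. Thus $g_q$ moves the points of $F^s(q)$ towards $q$. Similarly, it moves those of $F^u(q)$ away from $q$.

\subsection{A criterion for being positively twisted}

\begin{lemm}\label{l.criterion}
Let $Y$ be a transitive Anosov flow.
\begin{enumerate}
\item If all the quadrants $C_{+,+}$ and $C_{-,-}$ are complete, then $Y$ is $\RR$-covered.
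\item If $\cP_Y$ is trivial or negatively twisted, then it contains a positive $\sigma$-rectangle for every periodic orbit $\sigma$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Suppose that $L_1\neq L_2$ are non-separated in the leaf space of $F^s$. No unstable leaf meets both, since a stable leaf passing between the two intersections would separate them. Choose $p_i\in L_i$. Some stable leaf $L\neq L_1,L_2$ meets $F^u(p_1)$ and $F^u(p_2)$, at points $r_1$ and $r_2$, say with $r_1$ to the left of $r_2$. The leaves $L_1,L_2$ lie on the same side of $L$. If they lie below, the completeness of $C_{-,-}(r_2)$ makes $F^u(p_1)$ meet $L_2$. If they lie above, that of $C_{+,+}(r_1)$ makes $F^u(p_2)$ meet $L_1$. Both are impossible.

(2) In these two models every quadrant $C_{-,+}$ is complete. Let $e\in\tilde\sigma$. Periodic points are dense, so $e$ is the upper left corner of a rectangle whose lower right corner $q$ is periodic. Let $s\in F^s_-(q)$ and $u\in F^u_+(q)$ be its other corners. By completeness, the unstable leaves through $[s,g_q(s)]$ and the stable leaves through $[u,g_q(u)]$ cut out a rectangle. Its lower left corner is $e$ and its upper right corner is $g_q(e)$.
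\end{proof}

\subsection{Fried's surgery}
Let $\Ga$ be a finite union of periodic orbits of a transitive Anosov flow $X$ on $M$. Replacing each of them by its circle bundle of normal directions gives a compact manifold $\hat M$, to which the flow extends. A boundary torus carries two classes. The \emph{meridian} $a$ is the class of the fibres, oriented counterclockwise. The \emph{parallel} $b$ is the class of the closed orbits given by the stable and unstable directions; it runs along the periodic orbit for the time $\tau$.

The surgery with characteristic number $n$ collapses, after a reparametrization of the flow, the leaves of a foliation of this torus by circles of class $a+nb$ transverse to the flow. (The class must be primitive, which is a restriction on $n$ only if the eigenvalues are negative.) We allow $n=0$. Doing so on every boundary torus gives a transitive flow $Y$ on a manifold $N$. On $V=M\setminus\Ga=N\setminus\Ga$, the flows $X$ and $Y$ have the same oriented orbits and the same weak foliations.

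\begin{rema}\label{r.sym}
Reversing the orientations of both $F^s$ and $F^u$ exchanges $C_{+,+}$ with $C_{-,-}$ and preserves the characteristic numbers. Reversing only one of them reverses the orientation of $M$. This changes the signs of the characteristic numbers, of the $\cE$-rectangles and of the twist.
\end{rema}

\section{The rectangles of $\cP_Y$ seen in $\cP_X$}\label{s.transfer}

The aim of this section is to establish, in the form that we need, the holonomy rule of \cite[Section 3]{BI}. The points of $\cP_X$ and $\cP_Y$ lying over $\Ga$ are called \emph{marked}. We write $n(q)$ for the characteristic number of a marked point $q$.

\subsection{Transfers through the common cover}
The orbit space $Q$ of the universal cover of $V$ is the universal cover of $\cP_X$ minus its marked points, and also of $\cP_Y$ minus its marked points. We orient the foliations of $\cP_Y$ so that both coverings induce the same oriented foliations on $Q$. A \emph{transfer} of a simply connected subset of $\cP_Y$ without marked points is a map obtained by lifting it to $Q$ and projecting to $\cP_X$. Transfers from $\cP_X$ to $\cP_Y$ are defined in the same way.

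\begin{lemm}\label{l.local}
Let $U\subset\cP_Y$ be a rectangle containing exactly one marked point $q$, in its interior. Let $D$ be a transfer of $U$ slit along a half-leaf of $q$.
\begin{enumerate}
\item $D$ extends continuously to $q$, and $q'=D(q)$ lies over the same orbit of $\Ga$ as $q$. The same holds with $X$ and $Y$ exchanged.
\item If the slit is $F^s_+(q)$, the limits $D^+$ and $D^-$ of $D$ on the slit, from above and from below, satisfy $D^+=g_{q'}^{\,n(q)}\circ D^-$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $n=n(q)$. Take a section of $\tilde N\to\cP_Y$ over $U$ and project it to $N$. By the construction of $Y$, we may choose it to be the blow-down of a compact annulus mapped into $\hat M$, whose inner boundary $c$ is one of the collapsed circles, and in which the slit becomes an arc joining the two boundary components. Cut the annulus along this arc, blow it down into $M$, lift it to $\tilde M$ and project it to $\cP_X$. For the appropriate lift, this continuous map agrees with $D$ away from $c$. It sends $c$ to a single marked point $q'$, because $c$ is blown down into the periodic orbit. This proves (1), the argument being symmetric in $X$ and $Y$.

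In case (2), a counterclockwise turn along $c$ goes from the upper edge of the slit to the lower edge. Its class is $a+nb$, so its lift to $\tilde M$ advances along the orbit $q'$ by the time $n\tau(q')$. Hence the lift of the lower edge is the image of the lift of the upper edge by $g_{q'}^{-n}$.
\end{proof}

Call a rectangle \emph{empty} if its interior contains no marked point.

\begin{lemm}\label{l.empty}
Let $R$ be an empty rectangle in one of the two planes. Every transfer $D$ of $R$ minus its marked points extends to a homeomorphism from $R$ onto an empty rectangle of the other plane, preserving the oriented foliations.
\end{lemm}

\begin{proof}
By Lemma~\ref{l.local}(1), $D$ extends continuously to $R\simeq[0,1]^2$. It maps each horizontal or vertical segment into a leaf, in a strictly increasing way. So $D(s,t)$ is the intersection of $F^u(D(s,0))$ and $F^s(D(0,t))$. These two leaves determine $s$ and $t$, hence $D$ is injective and its image is a rectangle. It is empty because transfers avoid the marked points.
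\end{proof}

\subsection{The staircase of a rectangle}
Let $R$ be any rectangle of $\cP_Y$. The marked points $q_1,\dots,q_r$ in its interior lie on distinct stable leaves; we number them upwards. These leaves cut $R$ into empty rectangles $R_0,\dots,R_r$. Transfer the $R_i$ one after the other, so that the transfers of $R_{i-1}$ and $R_i$ agree on their common side to the left of $q_i$. We get a stack $S$ of empty rectangles $S_0,\dots,S_r$ of $\cP_X$, which we call a \emph{staircase} of $R$.\footnote{The word denotes a different object in \cite{BI}.} The images of the $q_i$ are its \emph{steps}.

The left sides of the $S_i$ form one unstable segment, whose lower end $p$ is the \emph{origin} of $S$. For a point $z\neq p$ of this segment, the \emph{row at $z$} is the stable segment which crosses the rectangle $S_i$ containing $z$ (the lower one, if there are two).

\begin{lemm}\label{l.rule}
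Every marked point interior to a row, other than the top row, is a step. As $z$ moves up, the right end $e$ of the row slides along an unstable leaf, except that on passing a step $q$ it jumps to $g_q^{n(q)}(e)$.
\end{lemm}

\begin{proof}
The $S_i$ are empty, and the leaf carrying the top side of $S_{i-1}$ contains no marked point other than the image of $q_i$. The jump is given by Lemma~\ref{l.local}(2), applied to a thin rectangle around $R_{i-1}\cap R_i$.
\end{proof}

In particular, a step with $n(q)\geq0$ never moves the end of the row to the right.

\section{Domination of the surgeries on a dense set}\label{s.main}

The aim of this section is to prove Theorem~\ref{t.general}.

\subsection{Boxes and windows}\label{ss.boxes}
Fix a Riemannian metric on $M$. Choose $T>0$ such that $X^T$ multiplies strong unstable lengths by at least $2$, and $K\geq1$ such that $X^{-T}$ multiplies strong stable lengths by at most $K$.

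Let $\delta>0$ be small. For $m\in\tilde M$, consider the positive strong stable and strong unstable segments of length $\delta$ starting at $m$. By the local product structure, they project to the bottom and left sides of a rectangle $B(m)\subset\cP_X$, the \emph{box} of $m$. The arc lengths along these two segments, divided by $\delta$, give product coordinates $(x,y)\in[0,1]^2$ on the box. The \emph{window} of $m$ is
$$W(m)=\Big\{0<x<\frac1{2K},\quad \frac12<y<1\Big\}\subset B(m).$$

These objects depend continuously on $m$. They are equivariant under the group $G$ of deck transformations preserving the orientations of the foliations. This group has index at most $2$, so it acts cocompactly on $\tilde M$.

\begin{rema}\label{r.small}
The box $B(m)$ is the projection of a set containing $m$ whose diameter tends to $0$ with $\delta$, uniformly in $m$. Therefore, let $\cE$ be a finite union of periodic orbits and $Z$ a compact invariant set disjoint from $\cE$. For small $\delta$ and all $m$ over $\cE$, the box $B(m)$ meets the lift of $\cE\cup Z$ only at its lower left corner.
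\end{rema}

\begin{lemm}\label{l.windows}
Given $T$, $K$ and $\delta$, there are $\tau_0>0$ and $\varepsilon>0$ such that, for all $m\in\tilde M$:
\begin{enumerate}
\item if $q\in W(m)$ is periodic with period greater than $\tau_0$, then $g_q$ maps the stable segment of $B(m)$ through $q$ into $\{0\leq x\leq1/K\}$;
\item if $\cY$ is an $\varepsilon$-dense finite union of periodic orbits, then $W(m)$ contains a point of $\tilde\cY$ with period greater than $\tau_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The segment is the projection of a strong stable segment $J$ starting on the strong unstable segment of length $\delta$ at $m$. By cocompactness there are $\ell,\eta>0$, independent of $m$ and $q$, such that $J$ has length at most $\ell$ and $x$ varies by at most $1/(2K)$ on any subsegment of length at most $\eta$. The map $g_q\circ X^{\tau(q)}$ sends $J$ to a subsegment which meets the orbit $q$. By uniform contraction, this subsegment is shorter than $\eta$ once the period exceeds some $\tau_0$. Since $x(q)<1/(2K)$, the claim follows.

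(2) Only finitely many orbits have period at most $\tau_0$. Remove their lifts from $W(m)$. The preimage in $\tilde M$ of what remains is open and non-empty, so it contains a closed ball. The same ball works for all points close to $m$. By cocompactness, we can take all these balls of the same radius $\varepsilon$. Each of them meets the lift of any $\varepsilon$-dense set.
\end{proof}

\subsection{The main step: a staircase cannot leave the boxes}
Let $p\in\cP_X$ and let $m\in\tilde M$ be a point of the orbit $p$. For $k\in\ZZ$ put
$$B_k=B(X^{-kT}(m)),\qquad W_k=W(X^{-kT}(m)).$$
All these boxes have $p$ as lower left corner. The coordinates $x_k$ and $y_k$ of $B_k$ extend by arc length to $F^s_+(p)$ and $F^u_+(p)$ respectively, where they satisfy
\begin{equation}\label{e.scale}
x_k\leq K\,x_{k-1},\qquad y_k\leq \tfrac12\,y_{k-1}.
\end{equation}
Let $z_k$ be the upper left corner of $B_k$. By \eqref{e.scale}, the intervals $(z_{k-1},z_k]$ form a partition of $F^u_+(p)\setminus\{p\}$, and $W_k$ lies strictly between the heights of $z_{k-1}$ and $z_k$.

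We say that $m$ is \emph{good} if every $W_k$ contains a marked point with positive characteristic number and period greater than $\tau_0$.

\begin{prop}\label{p.main}
Let $S$ be a staircase with origin $p$, and let $m$ be a good point of the orbit $p$. Assume that no step of $S$ with negative characteristic number lies in $\bigcup_kB_k$. Then, for every $k$, the rows of $S$ at points of $(z_{k-1},z_k]$ are contained in $B_k$.
\end{prop}

\begin{proof}
We prove this by induction on $k$, together with the following assertion: \emph{the row at $z_k$, if it exists, lies in $\{x_k\leq1/K\}$.} Both hold for all sufficiently negative $k$. Indeed $z_k$ is then on the left side of $S_0$, and $x_k\leq1/K$ on the bottom side of $S_0$.

Assume that they hold for $k-1$, and that $S$ rises above $z_{k-1}$. By \eqref{e.scale}, the row at $z_{k-1}$ lies in $B_k$. As long as the row is in $B_k$, the steps it meets have non-negative characteristic numbers, so its end does not move to the right. Hence the rows stay in $B_k$ up to the height of $z_k$.

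Suppose that $S$ reaches $z_k$. Let $q\in W_k$ be a marked point with $n(q)\geq1$ and period greater than $\tau_0$, and let $e$ be the right end of the row at the height of $q$. If $x_k(e)\leq x_k(q)$, then already $x_k(e)\leq1/K$. Otherwise $q$ is a step by Lemma~\ref{l.rule}, and $e$ jumps to $g_q^{n(q)}(e)$. This point lies between $q$ and $g_q(e)$, hence in $\{x_k\leq1/K\}$ by Lemma~\ref{l.windows}(1). In both cases the bound persists up to $z_k$.
\end{proof}

\begin{coro}\label{c.norect}
Let $\cE\subset\Ga$ be a union of orbits. Assume that each orbit $p\in\tilde\cE\subset\cP_X$ has a good point for which the sets $B_k\setminus\{p\}$ contain no point of $\tilde\cE$ and no marked point with negative characteristic number. Then $\cP_Y$ contains no positive $\cE$-rectangle.
\end{coro}

\begin{proof}
A staircase of such a rectangle would have its origin $p$ in $\tilde\cE$, and the right end of its top row in $\tilde\cE\setminus\{p\}$. By Proposition~\ref{p.main}, this end would lie in some $B_k$.
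\end{proof}

\subsection{Completeness of the quadrants: proof of Theorem~\ref{t.general}}
Since trivial surgeries are allowed, we may enlarge $\cE$ and assume that it is not empty. By Remark~\ref{r.small}, choose $\delta$ so that the boxes of the points over $\cE$ meet $\tilde\cE$ only at their lower left corner. Take $\varepsilon$ from Lemma~\ref{l.windows}. We do this for the four ways of orienting $F^s$ and $F^u$, and keep the smallest $\varepsilon$.

Let $\cY$ and $Y$ be as in the theorem, and $\Ga=\cE\cup\cY$. By Remark~\ref{r.sym}, we may assume that the characteristic numbers on $\cY$ are positive. Then every point of $\tilde M$ is good, and negative numbers occur only on $\cE$. Corollary~\ref{c.norect} gives:
\begin{equation}\label{e.norect}
\text{$\cP_Y$ contains no positive $\cE$-rectangle.}
\end{equation}

\begin{prop}\label{p.complete}
Every quadrant $C_{+,+}$ of $\cP_Y$ is complete.
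\end{prop}

\begin{proof}
As in \cite[Proposition 6.3]{BI}, we look at a first place where completeness fails. In an incomplete quadrant, parametrize the two half-leaves by $s,t\geq0$, and let $\Phi(s,t)=F^u(s)\cap F^s(t)$. The domain of $\Phi$ is open and contains the two axes. Choose $(s_*,t_*)$ outside this domain with $s_*+t_*$ minimal. For any $s_0<s_*$ and $t_0<t_*$, the set
$$\De=\Phi\big([s_0,s_*]\times[t_0,t_*]\setminus\{(s_*,t_*)\}\big)$$
is then a rectangle with its upper right corner missing.

We can assume that the interior of $\De$ contains no point over $\cE$. Indeed, if it contains one, make that point the lower left corner and apply \eqref{e.norect}. Increasing $s_0$, we can also assume that the left side of $\De$ contains no marked point. Transfer this side to a compact unstable segment $[p,z]$ of $\cP_X$.

This transfer determines staircases for the rectangles $\Phi([s_0,s_*]\times[t_0,t])$, $t_0<t<t_*$. They extend one another, and all their steps have positive characteristic numbers. Choose a point $m$ of the orbit $p$, and let $k$ satisfy $z\in(z_{k-1},z_k]$. By Proposition~\ref{p.main}, all the rows close to $z$ lie in the compact box $B_k$, which contains finitely many marked points. So, after increasing $t_0$, all the rows lie in this box and there are no steps.

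The staircases now fill an empty subrectangle of the box, minus its top side. By Lemma~\ref{l.empty}, this whole subrectangle transfers back to a rectangle of $\cP_Y$ with the same bottom and left sides as $\De$. Its upper right corner belongs to $F^u(s_*)\cap F^s(t_*)$, a contradiction.
\end{proof}

By Remark~\ref{r.sym}, the quadrants $C_{-,-}$ are complete too. So $Y$ is $\RR$-covered by Lemma~\ref{l.criterion}(1). By \eqref{e.norect} and Lemma~\ref{l.criterion}(2), $\cP_Y$ is neither trivial nor negatively twisted. It is therefore positively twisted. This proves Theorem~\ref{t.general}, and with it Theorem~\ref{t.main}.\qed

\section{Surgeries of opposite signs on $2$ periodic orbits}\label{s.non}

Corollary~\ref{c.norect} only involves a neighbourhood of the orbits under consideration. We can thus apply it with opposite signs in two different places. As in \cite[Section 7]{BI}, we take $\gamma_+$ and $\gamma_-$ in two disjoint horseshoes.

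We use the following classical facts (see \cite{FH}). For a transitive Anosov flow, each stable or unstable separatrix of a periodic orbit $\sigma$ contains a homoclinic orbit. The union of $\sigma$ and finitely many homoclinic orbits is contained in basic sets (compact, invariant, transitive, with local product structure) lying in any given neighbourhood of this union. Such a basic set is the Hausdorff limit of a sequence of its periodic orbits, with periods tending to infinity.

\begin{proof}[Proof of Theorem~\ref{t.non}]
Choose distinct periodic orbits $\sigma_+,\sigma_-$ outside $\cE$. Choose basic sets $\La_\pm\supset\sigma_\pm$, disjoint from each other and from $\cE$, such that $\La_\pm$ meets every separatrix of $\sigma_\pm$.

Fix orientations of $F^s$ and $F^u$. In Section~\ref{ss.boxes}, take for $T$ a multiple of $\tau(\sigma_+)$. By Remark~\ref{r.small}, take $\delta$ so that the boxes of the points over $\sigma_+$ meet the lift of $\sigma_+\cup\cE\cup\La_-$ only at their lower left corner.

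Let $p\in\tilde\sigma_+$. The lift $\tilde\La_+\subset\cP_X$ is invariant under $g_p$, so it accumulates on $p$ along both $F^s_+(p)$ and $F^u_+(p)$. By the local product structure, it accumulates from the right on some point $u\neq p$ of $F^u_+(p)$. Choose $m$ on the orbit $p$ so that $u$ has coordinates $(0,3/4)$ in $B(m)$. Then the open set $W(m)$ meets $\tilde\La_+$. Hence any periodic orbit $\gamma_+\subset\La_+$ close enough to $\La_+$ has period greater than $\tau_0$ and has a lift in $W(m)$. It then has a lift in every $W_k$, because these windows are the images of $W(m)$ under powers of $g_p$.

Modulo $G$ there are at most two points $p$, and there are four choices of orientations. So one orbit $\gamma_+$ works in all cases. Choose $\gamma_-\subset\La_-$ in the same way.

Now perform the surgeries, and mark $\sigma_+$ and $\sigma_-$ with characteristic number $0$. By symmetry we may assume that $n(\gamma_+)>0>n(\gamma_-)$. The points $m$ chosen above are good, so Corollary~\ref{c.norect}, applied to $\sigma_+$, shows that $\cP_Y$ contains no positive $\sigma_+$-rectangle. By Lemma~\ref{l.criterion}(2), $\cP_Y$ is neither trivial nor negatively twisted. The same argument for $\sigma_-$, with the opposite orientation of $M$, shows that it is not positively twisted. Hence $Y$ is not $\RR$-covered.
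\end{proof}

\end{document}
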